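\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\del}{\partial}
\newcommand{\Fo}{F^{\circ}}
\newcommand{\Ph}{\widehat{P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Singular fibrations on $4$--manifolds with one critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study smooth maps from a closed oriented $4$--manifold to the $2$--sphere which are submersions away from one point, where they are modeled on the cone over a fibred link. Funar asked which $4$--manifolds carry such a map. We answer this question for maps with homologically essential fibre: the manifolds are the unions of a surface bundle over the sphere and a piece built without $1$--handles, subject to a homological condition. We deduce that an indefinite simply connected $4$--manifold carries such a map if and only if it has a handle decomposition without $1$--handles, and that there is then one in every primitive homotopy class. For example, the least number of critical points of a smooth map from the $K3$ surface to $S^2$ is one. The construction rests on four moves which turn all $2$--handles into sections by raising the genus of the fibre.
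\end{abstract}

\maketitle

\section{Introduction}

\subsection{Singular fibrations}
Throughout, $X$ is a closed, connected, oriented smooth $4$--manifold. An \emph{open book map} on a closed $3$--manifold is a map to a disc $D$ which is the projection $L\times D\to D$ on a tubular neighborhood of a nonempty link $L$, and a fibre bundle over $\del D$ on the exterior of $L$. The link is the \emph{binding}, and the fibre of the bundle is the \emph{page}.

\begin{definition}
A critical point of a smooth map $f\colon X\to S^2$ is \emph{tame} if it is the only critical point in a neighborhood $B$, diffeomorphic to a $4$--ball with corners, such that $f$ maps the interior of $B$ to the interior of a disc $D$ and $f\colon\del B\to D$ is an open book map. We call $f$ a \emph{singular fibration} if it has finitely many critical points, all tame. It is \emph{essential} if the class of a regular fibre has infinite order in $H_2(X;\Z)$.
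\end{definition}

These are the singular fibrations of Funar \cite{funar}, who calls tame critical points regular and cone-like. The binding on $\del B$ may be any fibred link in $S^3$. Allowing only the two Hopf links gives achiral Lefschetz fibrations. We write $\varphi(X,S^2)$ for the least number of critical points of a smooth map $X\to S^2$, and $\varphi_s(X,S^2)$ for the least number among singular fibrations, so that $\varphi\le\varphi_s$.

Some manifolds have no singular fibration, for instance the connected sum of two or more copies of $S^1\times S^3$; see \cite[Section 8.4]{gs} for the achiral case and \cite{funar} in general. Existence theorems have therefore relaxed the problem in various ways. Etnyre and Fuller \cite{ef} obtain an achiral Lefschetz fibration after a surgery on a circle. Gay and Kirby \cite{gk} keep the manifold fixed and allow circles of fold singularities. Matsumoto \cite{matsumoto} constructs a torus fibration on every manifold with no $1$--handles and at most one $3$--handle, but his local models allow fibre components with multiplicities, so that the critical set need not be finite.

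Matsumoto's work also gives $\varphi(S^4,S^2)=1$. This led Funar to ask for a characterization of the $4$--manifolds which admit a singular fibration with a single critical point \cite[Problem 1.5]{funar}. He found necessary conditions on the fundamental group and treated homology spheres. We solve this problem for essential fibrations over $S^2$.

\subsection{Fibrations with one critical point}
The answer is a condition on handle decompositions.

\begin{theorem}\label{main}
Let $\alpha\in H_2(X;\Z)$ have infinite order. There is a singular fibration $X\to S^2$ with at most one critical point and with fibre class $\alpha$ if and only if $\alpha\cdot\alpha=0$ and $X$ is the union of two compact $4$--manifolds $E$ and $N$ along their common boundary, such that:
\begin{enumerate}
\item[a)] $E$ is the total space of a bundle over $S^2$ whose fibre $Q$ is a compact oriented surface, possibly empty or disconnected, with no closed component;
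\item[b)] $N$ is connected and has a handle decomposition without $1$--handles;
\item[c)] $\alpha$ is represented by a closed oriented surface which meets $E$ in one fibre, and $\alpha\cdot\beta=1$ for some $\beta\in H_2(N;\Z)$.
\end{enumerate}
Given such a decomposition, the fibration can be chosen to extend the projection of $E$.
\end{theorem}

For simply connected manifolds the piece $E$ is not needed, and we can also prescribe the homotopy class of the map. Call a map $X\to S^2$ \emph{primitive} if its fibre class is a primitive element of $H_2(X;\Z)$.

\begin{theorem}\label{simply}
If $X$ is simply connected and has indefinite intersection form, the following are equivalent:
\begin{enumerate}
\item[a)] $\varphi_s(X,S^2)\le 1$;
\item[b)] $X$ has a handle decomposition without $1$--handles;
\item[c)] every primitive map $X\to S^2$ is homotopic to a singular fibration with at most one critical point.
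\end{enumerate}
When they hold, $\varphi(X,S^2)=\varphi_s(X,S^2)=1$, unless $X$ is an $S^2$--bundle over $S^2$.
\end{theorem}

No assumption on the fibre is made in a). The theorem applies to the $K3$ surface, to all smooth hypersurfaces of degree at least three in $\C P^3$, and to infinitely many exotic $K3$ surfaces which are not symplectic. It also shows that, for indefinite manifolds, Problem 4.18 of Kirby's list \cite{kirby} on the removal of $1$--handles is equivalent to a question about maps to $S^2$.

Theorem \ref{main} determines which fundamental groups occur.

\begin{theorem}\label{groups}
A group is the fundamental group of a manifold with an essential singular fibration over $S^2$ having at most one critical point if and only if it is the free product of a finitely generated free group and finitely many closed orientable surface groups.
\end{theorem}

The construction starts from a neighborhood $F\times D^2$ of a surface representing $\alpha$. A $2$--handle attached along a section of $F\times S^1\to S^1$ creates no critical point, whatever its framing. We show that, after the genus of $F$ is raised, \emph{all} the $2$--handles can be attached in this way. What remains of $X$ is a $4$--ball with an open book on its boundary, and we cone it off.

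Two ingredients come from earlier work. Attaching $2$--handles along sections, including sections which do not extend over the disc, is a device of Gay and Kirby \cite{gk}. Putting a link into a fibre by adding a handle to the fibre at each crossing is due to Harer \cite{harer}; see also \cite{ef}. Harer's construction has bounded fibres and creates Lefschetz critical points at each crossing. Our version has closed fibres, and the handles that it creates are themselves turned into sections.

Section \ref{local} describes the local model, and Section \ref{moves} the moves. The two directions of Theorem \ref{main} are proved in Sections \ref{construction} and \ref{structure}. Section \ref{applications} contains the proofs of Theorems \ref{simply} and \ref{groups}.

\section{A local model for the critical point}\label{local}

Write $S^2=D_+\cup D_-$, with equator $S^1$. Let $F$ be a closed connected oriented surface, and let $R$ be a compact oriented surface with no closed component. Given an orientation-preserving embedding $R\times S^1\to F\times S^1$ which commutes with the projections to $S^1$, form
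\[ C=(F\times D_+)\cup(R\times D_-). \]
We call $C$ a \emph{cap} with fibre $F$. The two projections define a submersion $C\to S^2$. The boundary of $C$ consists of the closure of the complement of $R\times S^1$ in $F\times S^1$, together with $\del R\times D_-$. If $R$ is nonempty, the projection therefore restricts to an open book map $\del C\to D_-$.

A \emph{section} is a knot in $F\times S^1$, disjoint from $R\times S^1$, which projects diffeomorphically to $S^1$. Its normal bundle is the restriction of the vertical tangent bundle. Hence every framing of a section is induced by an embedding $D^2\times S^1\to F\times S^1$ that commutes with the projections. Attaching a $2$--handle along a section, with any framing, thus yields a cap in which $R$ is replaced by $R\sqcup D^2$.

The following lemma uses the standard cone construction; compare \cite{looijenga,kn} and \cite[Section 2.1]{funar}.

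\begin{lemma}\label{cone}
Suppose that $X$ is obtained from a cap $C$ with $R\neq\emptyset$ by attaching a $4$--handle. Then the projection $C\to S^2$ extends to a singular fibration on $X$ with at most one critical point.
\end{lemma}

\begin{proof}
Identify $D_-$ with the unit disc in $\C$, and $\del C$ with the boundary $S^3$ of the $4$--handle $B^4$. Let $p\colon S^3\to D_-$ be the open book map and $L$ its binding. Choose a smooth map $\pi\colon S^3\to\C$ which agrees with $p$ near $L$, vanishes only on $L$, and has the same argument as $p$ elsewhere. Define
\[ g\colon B^4\to\C,\qquad g(rx)=e^{-1/r}\pi(x)\quad (x\in S^3,\ 0<r\le1),\qquad g(0)=0. \]
This map is smooth. It is a submersion at $rx$ for $r>0$: if $x\in L$ this holds because $\pi$ is a submersion at $x$, and otherwise because $|g|$ increases with $r$ while $\arg\pi$ is a submersion.

For small $\delta>0$ the set $B=\{|g|\le\delta\}$ is star-shaped, and is a $4$--ball with corners. The part of $\del B$ with $r=1$ is a tubular neighborhood of $L$, on which $g/\delta$ is the projection to the disc. The rest of $\del B$ projects radially onto the exterior of that neighborhood, and there $g/\delta=\pi/|\pi|$. So radial projection identifies $g/\delta|_{\del B}$ with $p$, after the tubular neighborhood is rescaled.

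We may therefore use $B$ as the $4$--handle and extend the map by $g/\delta$. Along $L\times D_-$ we glue with collars tangent to the fibres, and over the equator we glue with collars that lift a collar of the equator. The resulting map is smooth, and is a submersion except possibly at the centre of $B$. If the centre is critical, it is tame.
\end{proof}

\section{Four moves on handle decompositions}\label{moves}

Fix a bundle $E\to S^2$ with fibre $Q$ as in Theorem \ref{main}a), and trivialize it over $D_+$ and over $D_-$. Let $F=Q\cup\Fo$ be a closed oriented surface, where $\Fo$ is connected and meets $Q$ along $\del\Fo=\del Q$. If $Q$ is empty, then $\Fo=F$. Gluing along $Q\times D_+$ gives a cap
\[ C(F)=(F\times D_+)\cup E,\qquad \del C(F)=(\Fo\times S^1)\cup(\del Q\times D_-). \]
We consider decompositions of $X$ as $C(F)$ together with handles. By general position, the attaching regions of $1$-- and $2$--handles can be moved into $\Fo\times S^1$. The moves below may change $\Fo$, but they preserve $E$, its projection, and the class $[F]\in H_2(X;\Z)$.

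\medskip
\noindent\textbf{Move 1 (Tubing).}
Let $D\subset\Fo$ be a disc, let $I=[-1,1]$, and identify $D_+$ with $I\times I$. Let $T\subset D\times I$ be the punctured torus obtained from $D\times\{0\}$ by adding a small unknotted tube on the upper side. There are simple closed curves $a,b\subset T$, meeting once, such that $a$ bounds a disc on the lower side of $T$ and $b$ bounds a disc on the upper side.

Thus $D\times I$ is the union of a bicollar $T\times I$ and two $3$--dimensional $2$--handles, attached along $a\times\{-1\}$ and $b\times\{1\}$. The bicollar agrees with the given product near $\del D\times I$. If the second handle is omitted, what remains is $D\times I$ with a $1$--handle attached. Multiplying by $I$ gives diffeomorphisms
\begin{align}
D\times D_+&\cong(T\times D_+)\cup h_a\cup h_b,\label{tube}\\
(D\times D_+)\cup(\text{$1$--handle})&\cong(T\times D_+)\cup h_a,\label{absorb}
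\end{align}
which are the identity near $\del D\times D_+$. Here $h_a$ and $h_b$ are $2$--handles attached along $a\times\{(-1,0)\}$ and $b\times\{(1,0)\}$. Each of these curves lies in a fibre of $T\times S^1\to S^1$.

Put $F'=(F\setminus D)\cup T$. By \eqref{tube}, we may replace $C(F)$ by $C(F')\cup h_a\cup h_b$. By \eqref{absorb}, we may replace the union of $C(F)$ and a $1$--handle by $C(F')\cup h_a$. In both cases $[F']=[F]$, since the left-hand sides have no second homology.

We record one more feature of \eqref{tube}. The set $D\times I\times\{1\}$ is part of the old boundary, and the copy of $T$ inside it is the fibre of the new boundary $T\times S^1$ over $(0,1)$.

\medskip
\noindent\textbf{Move 2 (Twisting).}
Apply \eqref{tube} once. Choose a smooth map $u\colon F'\to S^1$ which equals $1$ outside the interior of $T$ and restricts to a diffeomorphism $a\to S^1$. Its degree on $b$ may be chosen freely. Regard $D_+$ as the unit disc in $\C$, and change the product structure on $F'\times D_+$ by
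\[ (x,z)\longmapsto(x,u(x)z). \]
This is the identity on $Q\times D_+$, and it carries the attaching circle of $h_a$ to a section. Hence we can always arrange that one $2$--handle is attached along a section.

\medskip
\noindent\textbf{Move 3 (Flattening).}
Suppose that one $2$--handle is attached along a section $s$, and that the others are attached along a link $L\subset\Fo\times S^1$. We arrange that each of the others is attached along a curve contained in a fibre.

First make $L$ transverse to one fibre. For each intersection point, choose an arc in this fibre which joins it to $s$ and avoids the other intersection points. Slide the strand of $L$ over $s$ along this arc, choosing the sign so that the parallel copy of $s$ crosses the fibre in the direction opposite to the strand. An isotopy along the band then cancels these two crossings. After all the slides, $L$ misses the fibre. We can therefore isotope $L\cup s$, keeping $s$ a section, so that $L$ lies over the arc $I\times\{1\}\subset S^1$ and $s$ is constant over this arc.

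Now project $L$ to $\Fo$. Generically, the projection has only transverse double points, and none of them lies on the projection of $s$. Choose disjoint small discs $D_j$ around the double points, also disjoint from the projection of $s$. In $\Fo\times I\times\{1\}$, the link $L$ is isotopic onto the surface obtained from $\Fo\times\{0\}\times\{1\}$ by adding an unknotted tube over each $D_j$. At each crossing, the upper strand runs along the tube and the lower strand passes under it. This isotopy can be taken to avoid $s$.

Apply \eqref{tube} in every $D_j$, using these tubes. By the last remark under Move 1, the link $L$ now lies in the fibre over $(0,1)$. The new handles are attached along curves in fibres, and $s$ is still a section.

\medskip
\noindent\textbf{Move 4 (Braiding).}
Suppose that some $2$--handles are attached along sections, one of which is $s$, and that the others are attached along curves in fibres. A small isotopy puts the latter curves in distinct fibres. Let $K$ be one of them, lying over $\theta\in S^1$. Work in a product neighborhood of this fibre, over $[\theta-\epsilon,\theta+\epsilon]$, in which the sections are constant and which contains none of the other curves.

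Let $s'$ be a parallel copy of $s$ given by its framing. It is a section, and we take it close enough to $s$ that it misses all the attaching circles. Since $\Fo$ is connected, there is an arc $\gamma$ in the fibre from $s'$ to $K$ which misses the other sections and meets $K$ only at its endpoint. Isotope $K$ so that it rises once from level $\theta-\epsilon$ to level $\theta+\epsilon$, and closes up by a vertical segment over the endpoint of $\gamma$. Slide $K$ over $s$ using the vertical band $\gamma\times[\theta-\epsilon,\theta+\epsilon]$.

The new attaching circle follows $s'$ up to level $\theta-\epsilon$, runs out along $\gamma$, rises around $K$, returns along $\gamma$, and continues along $s'$. Tilting the two copies of $\gamma$ makes it a section. No other attaching circle has changed, so we can repeat the move until every $2$--handle is attached along a section.

\medskip
Together, the moves give the following statement.

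\begin{proposition}\label{reduce}
Suppose that $X$ is obtained from $C(F)$ by attaching $1$--handles, $2$--handles and one $4$--handle. Then the projection of $E$ extends to a singular fibration on $X$ with fibre class $[F]$ and at most one critical point.
\end{proposition}

\begin{proof}
The boundary of $C(F)$ is connected, so the feet of each $1$--handle can be moved into $D\times S^1$ for a small disc $D\subset\Fo$. Remove the $1$--handles using \eqref{absorb}. Then apply Move 2, Move 3, and Move 4 as often as needed. All the $2$--handles are now attached along disjoint sections, and there is at least one of them. Their union with the cap is again a cap, with $R\ne\emptyset$, and its complement in $X$ is the $4$--handle. Lemma \ref{cone} applies.
\end{proof}

\section{Construction of the fibration}\label{construction}

We prove that the conditions of Theorem \ref{main} are sufficient. By Proposition \ref{reduce}, it is enough to find a suitable surface $F$.

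\begin{proposition}\label{surface}
Let $X=E\cup N$ and $\alpha$ satisfy a), b) and c) of Theorem \ref{main}, with $\alpha\cdot\alpha=0$. Then $\alpha$ is represented by a surface $F=Q\cup\Fo$, with $\Fo$ connected, such that $X$ is obtained from $C(F)$ by attaching $1$--handles, $2$--handles and one $4$--handle.
\end{proposition}

\begin{proof}
Write $N$ as the union of one $0$--handle $B^4$, $2$--handles $h_1,\dots,h_n$, and handles of index $3$ and $4$. Since there are no $1$--handles, $\beta$ is an integral combination of the classes of the $h_i$. The coefficients are coprime because $\alpha\cdot\beta=1$. After handle slides, we may assume that $\beta$ is the class of $h_1$. By general position, we may also assume that the link $\del Q\subset\del N$ lies in $\del B^4$, away from the other handles.

The part in $N$ of the surface given by c) defines a class in $H_2(N,\del Q)$. This class comes from the union of the handles of index at most two. Since $H_2(B^4,\del Q)\cong H_1(\del Q)$, it is determined there by its boundary and by its multiplicities $m_i$ on the cores of the $h_i$.

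Take $|m_i|$ parallel copies of the core of each $h_i$, oriented according to the sign of $m_i$. Their boundaries and $\del Q$ form a link in $\del B^4$. Choose a connected Seifert surface $\Sigma$ for this link, oriented compatibly with the cores and with $Q$. Let $\Fo$ be the union of the cores and of $\Sigma$, with the interior of $\Sigma$ pushed into $B^4$. Then $F=Q\cup\Fo$ represents $\alpha$.

Let $K$ be the boundary of one further parallel core of $h_1$. The algebraic intersection number of $K$ and $\Sigma$ in $\del B^4$ is $\pm\alpha\cdot\beta=\pm1$. Before pushing $\Sigma$ in, we add tubes to it along arcs of $K$ which join consecutive intersection points of opposite signs. In this way we arrange that $K$ meets $\Sigma$ in exactly one point.

Because $\alpha\cdot\alpha=0$ and $\Fo$ is connected, the normal framing of $Q$ given by the bundle $E$ extends over $F$. The union of $E$ and a tubular neighborhood of $F$ is thus a cap $C(F)$. Its closed complement $W$ is the exterior of $\Fo$ in $N$.

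We claim that $W$ can be built without $1$--handles. Write $\Sigma$ as a disc $\Delta$ with bands attached, so that the point $K\cap\Sigma$ lies in $\Delta$. The exterior of the pushed-in surface $\Sigma$ in $B^4$ has the following standard handle decomposition \cite[Section 6.2]{gs}. There is one $0$--handle, one $1$--handle whose dotted circle is $\del\Delta$, and one $2$--handle for each band, attached in a small neighborhood of that band. The curve $K$ avoids these neighborhoods and meets $\Delta$ once. So it runs over the $1$--handle exactly once.

The exterior of the chosen cores in $h_i$ is the product of the core with a disc with $|m_i|$ holes. It contributes one $2$--handle, along any parallel core outside the holes, and $|m_i|$ handles of index $3$. For $h_1$ we take this $2$--handle to be attached along $K$. It then cancels the $1$--handle. The $3$-- and $4$--handles of $N$ miss $\Fo$ and are attached as before. This proves the claim.

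Turning this decomposition of $W$ upside down, we build $X$ from $C(F)$ with no $3$--handles and one $4$--handle. Any $0$--handles can be cancelled against $1$--handles, since $W$ is connected and has nonempty boundary.
\end{proof}

\section{The structure of a fibration with one critical point}\label{structure}

Let $f\colon X\to S^2$ be a singular fibration with at most one critical point. Choose a ball $B$ as in the definition of a tame critical point; if there is no critical point, take a product neighborhood of any point. We may assume that $f(B)=D_-$. By Ehresmann's theorem,
\[ f^{-1}(D_+)=F\times D_+,\qquad W:=f^{-1}(D_-)=B\cup(R\times D_-). \]
Here $F=P\cup R$, where $P$ is the page of the open book on $\del B$. The page is connected. A closed component of $R$ would give a component of $X$ disjoint from $B$, so there is none, and $F$ is connected.

Let $\Ph$ be the union of $P$ and the disc components of $R$, and let $Q$ be the union of the other components of $R$. Then
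\[ W=V\cup(Q\times D_-), \]
where $V$ is obtained from $B$ by attaching one $2$--handle for each disc. The space $W$ is homotopy equivalent to $F$ with a cone attached along $P$. In particular,
\begin{equation}\label{homology}
H_1(W)\cong H_1(F,\Ph)\cong H^1(Q)
\end{equation}
is torsion-free. Let $\mu\subset\del W$ be a meridian of $F$. The exact sequence $H_2(X)\to H_2(X,W)\to H_1(W)$ shows that $f$ is essential if and only if $\mu$ is torsion in $H_1(W)$, hence if and only if $\mu$ is null-homologous in $W$.

\begin{lemma}\label{trivial}
The bundle $\del W\to S^1$ has a trivialization in which the subbundle $Q\times\del D_-$ becomes $Q\times S^1$, and in which $\{x\}\times S^1$ is null-homotopic in $W$ for every $x\in Q$. If $f$ is essential, this trivialization can be chosen to extend over $f^{-1}(D_+)$.
\end{lemma}

\begin{proof}
There is nothing to prove if $Q$ is empty. So assume that $Q\neq\emptyset$, which forces $F$ to have positive genus.

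The monodromy of $\del W$ is the identity on $Q$. It is isotopic to the identity on $F$, because the bundle extends over $D_+$. Its restriction to $\Ph$ therefore lies in the kernel of the homomorphism $\mathrm{Mod}(\Ph)\to\mathrm{Mod}(F)$, where mapping classes of $\Ph$ fix the boundary. Recall that no component of $Q$ is a disc. If $\Ph$ is a disc, the kernel is trivial. It is also trivial if $\Ph$ is an annulus, since the core is then essential in $F$. In all other cases the kernel is generated by the products $\tau_c\tau_{c'}^{-1}$ of Dehn twists, where $c\cup c'$ bounds an annular component of $Q$ \cite[Theorem 3.18]{fm}.

Such a product is undone by rotating the annulus. So the monodromy is isotopic to the identity through diffeomorphisms which preserve $Q$, and which move points of $Q$ only by rotating annular components. This gives the trivialization. The circle $\{x\}\times S^1$ differs from a circle bounding a disc in $Q\times D_-$ by a power of the core of an annular component. That core is parallel into $P$, so the circle is null-homotopic in $W$.

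Our trivialization differs from one that extends over $D_+$ by a loop in the identity component $\mathrm{Diff}_0(F)$. By Earle and Eells \cite{ee}, this group is contractible if $F$ has genus at least two, and deformation retracts to the translations if $F$ is a torus. In the first case we are done.

In the second case, $\Ph$ is a disc or an annulus, and the loop has a class $v\in H_1(F)$. The meridian $\mu$ is homologous to $\{x\}\times S^1\pm v$ in $\del W$, and hence to $\pm v$ in $W$. If $f$ is essential, \eqref{homology} shows that $v$ comes from $H_1(\Ph)$. Then either $v=0$, or $\Ph$ is an annulus and $v$ is realized by a loop of translations parallel to its core. Such translations preserve $Q$. Correcting the trivialization by this loop makes it extend, and preserves its other properties.
\end{proof}

We can now prove that the conditions of Theorem \ref{main} are necessary.

\begin{proof}[End of the proof of Theorem \ref{main}]
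Suppose that $f$ is essential, with fibre class $\alpha$. Clearly $\alpha\cdot\alpha=0$. Use the trivialization of Lemma \ref{trivial} over $D_+$, and set
\[ E=(Q\times D_+)\cup(Q\times D_-),\qquad N=V\cup(\Ph\times D_+). \]
Then $E$ is a $Q$--bundle over $S^2$, and $F$ meets it in one fibre.

The piece $\Ph\times D_+$ is attached to $V$ along $\Ph\times S^1$. Each $k$--handle of $\Ph$ thus contributes a handle of index $k+2$. Since $V$ is a ball with $2$--handles, $N$ is connected and has no $1$--handles.

Finally, $H_2(N,V)\cong\Z$ is generated by a disc $\{x\}\times D_+$, which meets $F$ once. As $H_1(V)=0$, this generator lifts to a class $\beta\in H_2(N)$, and we may choose its sign so that $\alpha\cdot\beta=1$.
\end{proof}

For Theorem \ref{simply} we also need to consider fibrations that are not essential.

\begin{proposition}\label{torus}
If $f$ is not essential, then $F$ is a torus. If in addition $X$ is simply connected, then $X$ has a handle decomposition without $1$--handles.
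\end{proposition}

\begin{proof}
The kernel of $df$ is an oriented plane bundle on the complement of a point of $X$. Its Euler class evaluates to $\chi(F)$ on $F$. Removing a point does not change $H_2(X)$, so $\chi(F)=0$ when $[F]$ is torsion.

Now let $X$ be simply connected. Then $[F]=0$, and $H_1(W)\cong\Z$ is generated by $\mu$. By \eqref{homology}, $Q$ is an annulus, and hence so is $\Ph$. In the trivialization of Lemma \ref{trivial}, $\mu$ is the graph of a loop in $F$ which generates $H_1(F,\Ph)$. Homotopic loops have isotopic graphs. We may thus assume that the loop crosses $Q$ exactly once, and does so over a short arc of $S^1$ on which our trivialization agrees with that of $Q\times D_-$. We take this crossing to be along a spanning arc $\gamma$ of $Q$.

The piece $Q\times D_-$ consists of a $1$--handle with core $\gamma$ and a $2$--handle. The curve $\mu$ runs once over this $1$--handle. The rest of $\mu$ lies in $\Ph\times S^1$, and can be pushed off the $2$--handles of $V$. So $W$ has a single $1$--handle, and $\mu$ meets its belt sphere once. We obtain $X$ from $W$ by attaching a $2$--handle along $\mu$, two $3$--handles and a $4$--handle. The $2$--handle along $\mu$ cancels the $1$--handle.
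\end{proof}

\section{Applications}\label{applications}

\noindent\textbf{Fundamental groups.}
We first prove Theorem \ref{groups}. The restriction on $\pi_1$ is of the kind found by Funar \cite{funar}; the construction shows that it is sharp.

\begin{proof}[Proof of Theorem \ref{groups}]
Let $f$ be essential, and use the notation of Section \ref{structure}. The group $\pi_1(X)$ is the quotient of $\pi_1(W)$ by the meridian. If $Q$ is empty, then $W=V$ is simply connected. Otherwise the meridian is null-homotopic in $W$ by Lemma \ref{trivial}. Hence
\begin{equation}\label{pi}
\pi_1(X)\cong\pi_1(W)\cong\pi_1(F/\Ph).
\end{equation}
A component of $Q$ with genus $h$ and $k$ boundary circles contributes the free product of the closed surface group of genus $h$ and a free group of rank $k-1$. So $\pi_1(X)$ has the stated form.

Conversely, let $Z$ be a closed oriented $4$--manifold without $1$--handles, and let $\Sigma_1,\dots,\Sigma_m$ be closed oriented surfaces. We show that
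\[ X=Z\,\#\,(\Sigma_1\times S^2)\,\#\cdots\#\,(\Sigma_m\times S^2)\,\#\,k(S^1\times S^3) \]
satisfies the conditions of Theorem \ref{main} whenever it is indefinite. This realizes all the groups in question.

Let $E$ be the disjoint union of the manifolds $(\Sigma_i\setminus\mathrm{int}\,D^2)\times S^2$ and of $k$ copies of $S^3\times I$. The former project to their second factor, and the latter project to $S^2$ by the Hopf map. The complement $N$ is the connected sum of $Z$ and $m$ copies of $D^2\times S^2$, with $2k$ open balls removed. It can be built without $1$--handles.

If $m\ge1$, take $\alpha=\sum_i[\Sigma_i\times\mathrm{pt}]$, and let $\beta$ be the class of $\mathrm{pt}\times S^2$ in one of the summands. If $m=0$, then $Z$ is indefinite. An indefinite unimodular form represents zero \cite[Chapter V]{serre}, so we may take a primitive $\alpha\in H_2(Z)$ of square zero, and $\beta\in H_2(Z)$ with $\alpha\cdot\beta=1$. In either case, represent $\alpha$ by a surface missing the copies of $S^3\times I$. For each copy, add to this surface a fibre annulus, capped off by discs in $N$ near the two boundary spheres. These added spheres are null-homologous, so c) holds.
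\end{proof}

\noindent\textbf{Simply connected manifolds.}
The freedom in Move 2 lets us control the homotopy class.

\begin{proof}[Proof of Theorem \ref{simply}]
a) $\Rightarrow$ b). If the fibration is not essential, apply Proposition \ref{torus}. If it is essential, then \eqref{pi} shows that $Q$ is empty, since no component of $Q$ is a disc. So $X=N$ has no $1$--handles.

b) $\Rightarrow$ c). Let $\alpha$ be the fibre class of a primitive map. It has square zero, and by unimodularity there is a class $\beta$ with $\alpha\cdot\beta=1$. Theorem \ref{main}, with $E=\emptyset$, gives a singular fibration with fibre class $\alpha$ and at most one critical point.

Since $H^3(X;\Z)=0$, any two maps with fibre class $\alpha$ are homotopic outside a ball. Up to homotopy, they therefore differ by an element of $\pi_4(S^2)=\Z/2$; see also \cite{kmt}. Under the Pontryagin--Thom construction, the nonzero element adds to the framed fibre a framed torus of Arf invariant one, contained in a ball.

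An application of \eqref{tube} sums the fibre with an unknotted torus, whose framing has quadratic form $q(a)=q(b)=0$. This does not change the framed bordism class. In Move 2 the framing of one such torus is changed by $u$, so that $q(a)=1$ and $q(b)\equiv\deg(u|_b)\pmod 2$. Its Arf invariant becomes $\deg(u|_b)$ modulo two. After Move 2, the framed fibre is changed only by further applications of \eqref{tube}. The choices $\deg(u|_b)=0$ and $\deg(u|_b)=1$ therefore give two fibrations which differ by the nonzero element of $\pi_4(S^2)$. One of them is homotopic to the given map.

c) $\Rightarrow$ a). Since the intersection form is indefinite, there is a primitive class of square zero. A framed surface representing it defines a primitive map, to which c) applies.

Finally, a map without critical points is a fibre bundle. Its fibre is connected, with fundamental group a quotient of $\pi_2(S^2)=\Z$, and so is a sphere. Thus $\varphi(X,S^2)\ge1$ unless $X$ is an $S^2$--bundle over $S^2$.
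\end{proof}

\noindent\textbf{Complex surfaces and exotic examples.}
Smooth hypersurfaces in $\C P^3$ have handle decompositions without $1$--handles \cite{harer78,ak}. In degree at least three they are indefinite and are not sphere bundles, so they have $\varphi=\varphi_s=1$. The quartic gives $\varphi(K3,S^2)=1$.

Tange \cite{tange} showed that the knot surgery manifold $E(n)_K$ needs no $1$--handles when $K$ has bridge number at most $9n$. These manifolds too have $\varphi=\varphi_s=1$. Take $n=2$, and let $K$ range over two-bridge knots with distinct non-monic Alexander polynomials. By Fintushel and Stern \cite{fs}, this gives infinitely many smooth structures on the topological $K3$ surface, none of them symplectic.

\medskip
\noindent\textbf{Pencils.}
Let $Z$ be a closed oriented $4$--manifold without $1$--handles, possibly definite, and let $\alpha\in H_2(Z;\Z)$ be a primitive class of square $e$. Blow up $|e|$ points on a surface representing $\alpha$, reversing the orientation of the blow-ups if $e<0$, so that the proper transform has square zero. Apply Theorem \ref{main}, taking for $E$ the normal disc bundles of the exceptional spheres. These spheres become sections of the resulting fibration. Blowing them down gives a pencil on $Z$ with fibre class $\alpha$, with $|e|$ base points, and with at most one critical point.

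\section{Summary and further questions}

Theorem \ref{main} settles Funar's problem over $S^2$ whenever the fibre is essential, and in particular whenever its genus is different from one. Theorem \ref{simply} settles it for indefinite simply connected manifolds with no condition on the fibre. We have not characterized the manifolds that carry a fibration by homologically inessential tori with one critical point. This is the only possibility for a definite manifold. In the simply connected case, Proposition \ref{torus} shows that the absence of $1$--handles is necessary, but we do not know whether it is sufficient. Base surfaces of positive genus are also not treated here.

The necessity statements use tameness. A general isolated critical point is only known to have a contractible neighborhood on whose boundary the map is an open book \cite[Section 2.1]{funar}. It would be interesting to know whether $\varphi(X,S^2)\le1$, without tameness, already forces a simply connected $X$ to have a handle decomposition without $1$--handles.

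\end{document}
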